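\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\sy}{\mathrm{sy}}
\newcommand{\asy}{\mathrm{asy}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\ul}{\underline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Zero modes and the index on metric graphs]{A short proof of the
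zero-mode formula and the index theorem for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolte, Egger and Steiner expressed the zero-mode term in the trace formula of a
quantum graph Laplacian through the trace of the $\mfS$-matrix at $k=0$, and
through the index of a Dirac operator in a Kre\u{\i}n space. We give an
elementary proof of their results. In the first part the order of the secular
function at zero is read off from three Taylor coefficients of a
Dirichlet-to-Neumann matrix. This works for all self-adjoint vertex conditions
on compact and non-compact graphs, and removes the spectral hypothesis made in
the original theorem. In the second part the Laplacian is factorised by one
integration by parts, and the index theorem follows from the rank-nullity
theorem.
\end{abstract}

\maketitle

\section{Introduction}

An index theorem computes the difference of the dimensions of two kernels from
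data that are easier to obtain than either kernel. On a metric graph these data
are the vertex conditions, which can be encoded in the vertex scattering matrix
$\mfS(k)$. The same data govern the contribution of the eigenvalue zero to the
trace formula for the Laplacian on a compact graph. Bolte and Endres
\cite{BE} found the coefficient of this contribution to be
\begin{equation}
\gamma=g_0-\frac N2 ,
\end{equation}
where $g_0$ is the number of linearly independent zero modes and $N$ is the
order to which the secular function vanishes at $k=0$.

For vertex conditions without a Robin part, Fulling, Kuchment and Wilson
\cite{FKW} factorised the Laplacian into first order operators and related
$\gamma$, the index and $\tr\mfS$ to each other. Post \cite{Post} extended the
factorisation and the index formula to Robin conditions of non-negative type.
General self-adjoint conditions allow for negative eigenvalues, and were treated
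by Bolte, Egger and Steiner \cite{BES} with a Dirac operator $D$ acting in a
Kre\u{\i}n space. With $\mfS_0=\mfS(0)$, their results for compact graphs
\cite[Theorem~8.7, Corollary~5.8]{BES} are
\begin{equation}
\label{eq:intro}
\Ind(D)=\frac12\tr\mfS_0\qquad\text{and}\qquad\gamma=\frac14\tr\mfS_0 .
\end{equation}
The second identity is a special case of a formula that also covers non-compact
graphs \cite[Theorem~5.7]{BES}. That formula is proved under a hypothesis
$\tau_{\max}<1$ on the Robin part and the edge lengths, recalled in
Section~\ref{sec:zero}. Its proof uses Puiseux expansions for the eigenvalues
and eigenvectors of a non-normal matrix function, an inertia theorem, two
auxiliary Laplacians on a truncated graph, and the eigenvectors of a product of
two reflections.

Our aim is to prove these results without any of those tools. We show that for
\emph{every} self-adjoint Laplacian on a graph with $m$ external edges
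\begin{equation}
\label{eq:intro2}
g_0-\frac N2=\frac14\tr\mfS_0+\frac m4-\frac r2 ,
\end{equation}
where $r$ counts the bounded solutions at energy zero modulo the square
integrable ones. For $\tau_{\max}<1$ this is \cite[Theorem~5.7]{BES}. On a
compact graph $m=r=0$, so that \eqref{eq:intro} needs no hypothesis. The reason
for \eqref{eq:intro2} is that, up to an explicit factor, the secular function is
the determinant of a matrix $H(k)$ whose kernel at $k=0$ consists of the bounded
solutions. In a suitable basis each square integrable solution gives a column
divisible by $k^2$, and each of the remaining ones gives a column divisible by
$k$. Positivity shows that there is no further cancellation.

The tools we use are known. Secular equations of Dirichlet-to-Neumann type are
standard, see \cite{HK,Kurasov}. Dividing columns by powers of $k$ is the
elementary form of computing partial multiplicities of a matrix function
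\cite{GS}. For matrix Schr\"odinger operators on a half-line, Aktosun and Weder
\cite[Section~VI]{AW} related the small-$k$ behaviour of the Jost determinant to
the number of bounded solutions at energy zero. Our computation of the index is a
finite-dimensional version of the counting of vertex conditions in \cite{FKW},
and the Dirac operator is that of \cite{BES}, which builds on \cite{Post}. What
we add is the evaluation of $N$ in Section~\ref{sec:trace}, and the observation
that the rest then reduces to a few lines. No result of \cite{BES} is used in
the proofs. Statement numbers refer to the arXiv version of that paper.

Section~\ref{sec:graphs} fixes the notation. Zero modes are described in
Section~\ref{sec:zero}, and \eqref{eq:intro2} is proved in
Section~\ref{sec:trace}. The Laplacian is factorised in
Section~\ref{sec:krein}, and Section~\ref{sec:index} contains the index theorem.

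\section{Metric graphs and Laplacians}
\label{sec:graphs}

Let $\Gamma$ be a metric graph with $n$ internal edges $(0,l_e)$ and $m$
external edges $(0,\infty)$, and put $E=2n+m$. The graph is compact if $m=0$.
The spaces $L^2(\Gamma)$, $H^j(\Gamma)$ and $C_0^\infty(\Gamma)$ are direct sums
over the open edges. Inner products are antilinear in the first argument. The
vector $\ul\psi\in\C^n\oplus\C^n\oplus\C^m=\C^E$ lists the values of a function
$\psi$ at the initial points of the internal edges, at their terminal points, and
at the initial points of the external edges. With
$I=\one_n\oplus(-\one_n)\oplus\one_m$, the vector $I\ul{\psi'}$ lists the
derivatives pointing into the edges.

The self-adjoint realisations $-\Delta_{P,L}$ of $\psi\mapsto-\psi''$ are given by
the functions $\psi\in H^2(\Gamma)$ that satisfy
\begin{equation}
\label{eq:vc}
P\ul\psi=0\qquad\text{and}\qquad L\ul\psi+P^\perp I\ul{\psi'}=0 ,
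\end{equation}
where $P$ is an orthogonal projector in $\C^E$, $P^\perp=\one-P$, and
$L=P^\perp LP^\perp$ is hermitian \cite{KS,Kuchment}. We do not assume that the
conditions are local. We write $L^{-1}$ for the pseudo-inverse, which inverts $L$
on $\ran L$ and vanishes on $\ker L$. Let $Q$ be the orthogonal projector onto
$\ran P\oplus\ran L$, and let $q$ be its rank.

The $\mfS$-matrix is
\begin{equation}
\label{eq:S}
\mfS(k)=-(P+L+\ui kP^\perp)^{-1}(P+L-\ui kP^\perp).
\end{equation}
It acts as $-1$ on $\ran P$, as $1$ on $\ker Q$, and as
$-(\lambda-\ui k)/(\lambda+\ui k)$ on the eigenspace of an eigenvalue
$\lambda\ne0$ of $L$. It is therefore holomorphic near $k=0$, with
$\mfS_0:=\mfS(0)=\one-2Q$. In particular,
\begin{equation}
\label{eq:trS}
n+m-q=\tfrac12(\tr\mfS_0+m).
\end{equation}

All matrices that involve the edge lengths respect the orthogonal splitting
\begin{equation}
\label{eq:split}
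\C^E=M_{\sy}\oplus M_{\asy}\oplus M_0
\end{equation}
into vectors of the form $(c,c,0)$, $(c,-c,0)$ and $(0,0,c)$, respectively. We use
$c$ as the coordinate in each summand, and from now on write direct sums of
matrices with respect to \eqref{eq:split}. The orthogonal projector onto $M_0$ is
$P_0$. With $\bl=\operatorname{diag}(l_e)$, propagation along the edges is
described by the map $(a,b,c)\mapsto(\ue^{\ui k\bl}b,\ue^{\ui k\bl}a,0)$, that is,
by
\begin{equation}
\label{eq:T}
T(k)=\ue^{\ui k\bl}\oplus(-\ue^{\ui k\bl})\oplus0 .
\end{equation}

\begin{defn}
The \emph{secular function} is $F(k)=\det(\one-\mfS(k)T(k))$. The
\emph{spectral multiplicity} of the eigenvalue zero is
$g_0=\dim\ker\Delta_{P,L}$. Its \emph{algebraic multiplicity} $N$ is the order of
vanishing of $F$ at $k=0$.
\end{defn}

\section{Zero modes}
\label{sec:zero}

A \emph{generalised zero mode} is a function that is affine on each edge and
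satisfies \eqref{eq:vc}. The square integrable ones are the \emph{zero modes}.

\begin{defn}
\label{def:r}
We denote the dimension of the space of bounded generalised zero modes by
$g_0+r$. Likewise, $g_c$ is the dimension of the space of edge-wise constant zero
modes, and $g_c+r_c$ that of the space of edge-wise constant generalised zero
modes.
\end{defn}

On a compact graph $r=r_c=0$. The number $r_c$ is what is called in
\cite[Definition~5.2, Theorem~5.7]{BES} the dimension of the edge-wise constant
proper generalised zero modes; it enters there, as here, as a codimension.

We introduce the non-negative matrix $G$ and the hermitian map $H_0$ of $\ker P$,
\begin{equation}
G=0\oplus2\bl^{-1}\oplus0,\qquad H_0=(L-P^\perp G)|_{\ker P}.
\end{equation}

\begin{lemma}
\label{lem:modes}
The map $\psi\mapsto\ul\psi$ identifies the bounded generalised zero modes with
$\ker H_0$, and the zero modes with $\ker H_0\cap\ker P_0$. The edge-wise constant
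ones among them correspond to $\ker Q\cap(M_{\sy}\oplus M_0)$ and to
$\ker Q\cap M_{\sy}$, respectively.
\end{lemma}

\begin{proof}
An edge-wise affine function is bounded if and only if it is constant on the
external edges. Each $v\in\C^E$ is the vector of boundary values of exactly one
such $\psi$, and computing the slopes gives $I\ul{\psi'}=-Gv$. Thus \eqref{eq:vc}
says that $v\in\ker H_0$. The function is square integrable if and only if
$P_0v=0$. It is edge-wise constant if and only if $v\in\ker G=M_{\sy}\oplus M_0$,
and in that case \eqref{eq:vc} reads $Pv=Lv=0$, that is, $Qv=0$.
\end{proof}

The matrix $L^{-1}G$ has the same characteristic polynomial as the hermitian matrix
$G^{1/2}L^{-1}G^{1/2}$. Its largest eigenvalue is denoted by $\tau_{\max}$. The
next lemma contains \cite[Theorem~4.2]{BES}. It is the only place where the
hypothesis $\tau_{\max}<1$ does any work.

\begin{lemma}
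\label{lem:tau}
If $\tau_{\max}<1$, every bounded generalised zero mode is edge-wise constant. In
particular, $g_0=g_c$ and $r=r_c$.
\end{lemma}

\begin{proof}
Let $v\in\ker H_0$, so that $v=P^\perp v$ and $Lv=P^\perp Gv$. Since
$L^{-1}=P^\perp L^{-1}P^\perp$,
\[
\ip v{Gv}=\ip v{Lv}=\ip{Lv}{L^{-1}Lv}=\ip{Gv}{L^{-1}Gv}\le\tau_{\max}\ip v{Gv}.
\]
Hence $\ip v{Gv}=0$, and so $Gv=0$.
\end{proof}

\section{The secular function and the trace of the $\mfS$-matrix}
\label{sec:trace}

For small $k\neq0$ we define $\Lambda(k)=\ui k(\one-T(k))(\one+T(k))^{-1}$. This
is the Dirichlet-to-Neumann matrix of the decoupled edges, although we only need
its explicit form. By \eqref{eq:T},
\begin{equation}
\label{eq:Lambda}
\begin{aligned}
\Lambda(k)&=k\tan(k\bl/2)\oplus\bigl(-k\cot(k\bl/2)\bigr)\oplus\ui k\\
          &=-G+\ui kP_0+k^2K+O(k^4),
\end{aligned}
\end{equation}
where $K=\frac12\bl\oplus\frac16\bl\oplus0$ is positive definite on $\ker P_0$.
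We set
\[
H(k)=(L+P^\perp\Lambda(k))|_{\ker P}.
\]
This map of $\ker P$ is holomorphic near $k=0$, and $H(0)=H_0$.

\begin{lemma}
\label{lem:factor}
For small $k\ne0$,
\begin{equation}
\label{eq:factor}
F(k)=\frac{\prod_e(1-\ue^{2\ui kl_e})}{(\ui k)^{E-q}\prod_\lambda(\lambda+\ui k)}
\,\det H(k),
\end{equation}
where $e$ runs over the internal edges and $\lambda$ over the non-zero eigenvalues
of $L$, counted with multiplicity.
\end{lemma}

\begin{proof}
By \eqref{eq:S} and the definition of $\Lambda$,
\[
\begin{aligned}
(P+L+\ui kP^\perp)(\one-\mfS T)&=(P+L)(\one+T)+\ui kP^\perp(\one-T)\\
&=(P+L+P^\perp\Lambda)(\one+T).
\end{aligned}
\]
We take determinants. That of $P+L+\ui kP^\perp$ is the denominator in
\eqref{eq:factor}, and by \eqref{eq:T} that of $\one+T$ is the numerator. With
respect to $\ran P\oplus\ker P$, the matrix $P+L+P^\perp\Lambda$ is block
triangular with diagonal blocks $\one$ and $H(k)$.
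\end{proof}

\begin{prop}
\label{prop:order}
The function $\det H(k)$ vanishes at $k=0$ to order exactly $2g_0+r$.
\end{prop}

\begin{proof}
Choose a decomposition $\ker P=Y_0\oplus Y_1\oplus Y_2$ such that
\[
Y_2=\ker H_0\cap\ker P_0\qquad\text{and}\qquad Y_1\oplus Y_2=\ker H_0 .
\]
By Lemma~\ref{lem:modes}, $\dim Y_1=r$ and $\dim Y_2=g_0$. Let $R(k)$ act on $Y_j$
as multiplication by $k^{-j}$. By \eqref{eq:Lambda}, $H(k)R(k)$ converges for
$k\to0$ to the map
\[
W(y_0+y_1+y_2)=H_0y_0+\ui P^\perp P_0y_1+P^\perp Ky_2,\qquad y_j\in Y_j .
\]
Hence $k^{-r-2g_0}\det H(k)\to\det W$, and it remains to show that $W$ is
injective.

Suppose that $W(y_0+y_1+y_2)=0$. The hermitian maps $H_0$ and $P_0$ annihilate
$y_2$, so the inner product with $y_2$ gives $\ip{y_2}{Ky_2}=0$. As
$y_2\in\ker P_0$, this forces $y_2=0$. The inner product with $y_1\in\ker H_0$ now
gives $\|P_0y_1\|^2=0$, so that $y_1\in Y_1\cap Y_2=\{0\}$. What is left is
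$H_0y_0=0$, and thus $y_0=0$.
\end{proof}

\begin{theorem}[Zero-mode formula]
\label{thm:zero}
For every self-adjoint Laplacian $-\Delta_{P,L}$ on a metric graph with $m$
external edges,
\begin{equation}
\label{eq:zero}
g_0-\frac N2=\frac14\tr\mfS_0+\frac m4-\frac r2 .
\end{equation}
If $\tau_{\max}<1$, then $r$ may be replaced by $r_c$. If the graph is compact,
then $\gamma=g_0-N/2=\frac14\tr\mfS_0$, whatever the value of $\tau_{\max}$.
\end{theorem}

\begin{proof}
The fraction in \eqref{eq:factor} has order $n-(E-q)=-(n+m-q)$ at $k=0$.
Proposition~\ref{prop:order} therefore gives
\begin{equation}
\label{eq:N}
N=2g_0+r-(n+m-q),
\end{equation}
which is \eqref{eq:zero} by \eqref{eq:trS}. The second claim is
Lemma~\ref{lem:tau}, and the third is the case $m=r=0$.
\end{proof}

The version with $r_c$ is \cite[Theorem~5.7]{BES}. The following example shows
that for general vertex conditions $r$ is the right quantity.

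\begin{exa}
Take an edge $(0,l)$ with a Dirichlet condition at $0$, and attach a half-line at
$l$. At the junction require continuity, and that the two inward derivatives add up
to $-1/l$ times the value of the function. Then $n=m=1$, $q=3$ and
$\tr\mfS_0=-3$. The bounded generalised zero modes are the multiples of the
function that equals $x$ on the edge and $l$ on the half-line. Thus $g_0=r_c=0$ and
$r=1$, and \eqref{eq:zero} gives $N=2$. Indeed,
$F(k)=1-\ue^{2\ui kl}/(1+2\ui kl)=2l^2k^2+O(k^3)$. With $r_c$ in place of $r$ one
would obtain $N=1$.
\end{exa}

\section{Kre\u{\i}n spaces and momentum operators}
\label{sec:krein}

The space of zero-forms is $L^2(\Gamma)$. As the space of one-forms we take
$\mathfrak k=L^2(\Gamma)\oplus\ran L$, with the hermitian form
\begin{equation}
\label{eq:form}
[(\chi,b),(\psi,a)]=\ip\chi\psi-\ip b{L^{-1}a}.
\end{equation}
Splitting $\ran L$ according to the signs of the eigenvalues of $L$ writes
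$\mathfrak k$ as the orthogonal sum of a Hilbert space and a finite-dimensional
negative definite space. So $\mathfrak k$ is a Kre\u{\i}n space, and its topology is
the usual one. Adjoints of densely defined operators are defined as in Hilbert
space, with \eqref{eq:form} in place of the inner product on $\mathfrak k$.

\begin{defn}
The momentum operators $p$ from $\mathfrak k$ to $L^2(\Gamma)$, and $p^*$ from
$L^2(\Gamma)$ to $\mathfrak k$, are
\begin{align}
p(\psi,a)&=-\ui\psi', &
\mathcal D_p&=\{(\psi,a)\in H^1(\Gamma)\oplus\ran L;\ P^\perp I\ul\psi=\ui a\},\\
p^*\phi&=(-\ui\phi',L\ul\phi), &
\mathcal D_{p^*}&=\{\phi\in H^1(\Gamma);\ P\ul\phi=0\}.
\end{align}
\end{defn}

\begin{prop}
\label{prop:factor}
The operators $p$ and $p^*$ are densely defined, each is the adjoint of the other,
and $pp^*=-\Delta_{P,L}$.
\end{prop}

\begin{proof}
Functions in $H^1(\Gamma)$ can have arbitrary boundary values. So $\mathcal D_p$
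contains a pair $(\psi,a)$ for every $a\in\ran L$. It also contains
$C_0^\infty(\Gamma)\oplus\{0\}$, and is therefore dense. The domain
$\mathcal D_{p^*}$ is dense as it contains $C_0^\infty(\Gamma)$.

Testing against $C_0^\infty(\Gamma)$ shows that, for either adjoint, the function
components of the elements of its domain lie in $H^1(\Gamma)$, and that it acts on
them as $-\ui(\cdot)'$. The rest is decided by an integration by parts: for
$\phi,\psi\in H^1(\Gamma)$ and $a,b\in\ran L$,
\begin{equation}
\label{eq:green}
\ip\phi{-\ui\psi'}-[(-\ui\phi',b),(\psi,a)]=\ui\ip{\ul\phi}{I\ul\psi}+\ip b{L^{-1}a}.
\end{equation}
On $\mathcal D_p$ we have $I\ul\psi=w+\ui a$, with $w\in\ran P$ and $a\in\ran L$
arbitrary. The right-hand side of \eqref{eq:green} is then
$\ui\ip{\ul\phi}w+\ip{L^{-1}b-\ul\phi}a$. It vanishes for all $w$ and $a$ if and
only if $P\ul\phi=0$ and $b=L\ul\phi$. Hence $p^*$ is the adjoint of $p$.

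Conversely, for $b=L\ul\phi$ the right-hand side is
$\ui\ip{\ul\phi}{I\ul\psi-\ui a}$. It vanishes for all $\ul\phi\in\ker P$ if and
only if $P^\perp I\ul\psi=\ui a$. Hence $p$ is the adjoint of $p^*$.

Finally, for $\phi\in\mathcal D_{p^*}$ the condition $p^*\phi\in\mathcal D_p$ means
that $\phi\in H^2(\Gamma)$ and $-\ui P^\perp I\ul{\phi'}=\ui L\ul\phi$. Together
with $P\ul\phi=0$ this is \eqref{eq:vc}, and $pp^*\phi=-\phi''$.
\end{proof}

\begin{rem}
\label{rem:compare}
The construction in \cite[Section~7]{BES} differs from this one in two respects.

First, $\ran L$ is replaced there by $E_+\oplus E_-$, where $E_\pm\subset\C^E$ are
any maximal subspaces on which $\pm\ip a{L^{-1}a}$ is positive definite. The form
and the domain of $p$ involve $a$ only through its orthogonal projection
$P_{\ran L}a$. By Sylvester's law, $\dim E_++\dim E_-=\dim\ran L$. If
$a_\pm\in E_\pm$ and $P_{\ran L}(a_++a_-)=0$, then
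$\ip{a_+}{L^{-1}a_+}=\ip{a_-}{L^{-1}a_-}$, so that $a_\pm=0$. Thus $P_{\ran L}$
maps $E_+\oplus E_-$ bijectively onto $\ran L$, and all choices of $E_\pm$ give
isomorphic spaces and operators.

Second, the boundary term in \eqref{eq:form} is printed there with a plus sign. In
our notation this produces the operators belonging to $(P,-L)$; the minus sign is
the one that yields \eqref{eq:vc}. Replacing $L$ by $-L$ changes neither $Q$ nor
$\mfS_0$, $g_c$ or $r_c$, so Theorem~\ref{thm:index} below holds with either sign.
\end{rem}

\section{The Dirac operator and the index theorem}
\label{sec:index}

\begin{defn}
The Dirac operator in the Kre\u{\i}n space $L^2(\Gamma)\oplus\mathfrak k$, with
domain $\mathcal D_{p^*}\oplus\mathcal D_p$, and its index are
\[
D_{P,L}=\begin{pmatrix}0&p\\p^*&0\end{pmatrix},\qquad
\Ind(D_{P,L})=\dim\ker p^*-\dim\ker p .
\]
\end{defn}

By Proposition~\ref{prop:factor}, $D_{P,L}$ is self-adjoint, and its square acts on
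zero-forms as $-\Delta_{P,L}$. We put $h=\dim(\ran Q\cap M_{\asy})$.

\begin{theorem}[Index theorem]
\label{thm:index}
For all self-adjoint vertex conditions on a metric graph with $m$ external edges,
$\dim\ker p^*=g_c$, $\dim\ker p=h$, and
\begin{equation}
\label{eq:index}
\Ind(D_{P,L})=\frac12\tr\mfS_0+\frac m2-r_c .
\end{equation}
In particular, $\Ind(D_{P,L})=\frac12\tr\mfS_0$ on a compact graph.
\end{theorem}

\begin{proof}
The functions occurring in either kernel are constant on the internal edges and
vanish on the external ones. For such functions $\ul\phi$ ranges over $M_{\sy}$ and
$I\ul\psi$ ranges over $M_{\asy}$. Now $\phi\in\ker p^*$ means
$P\ul\phi=L\ul\phi=0$, so that $\ker p^*\cong\ker Q\cap M_{\sy}$. The equation
$P^\perp I\ul\psi=\ui a$ has a solution $a\in\ran L$, necessarily unique, if and
only if $I\ul\psi\in\ran Q$. Hence $\ker p\cong\ran Q\cap M_{\asy}$.

Consider $Q$ as a map from $M_{\sy}\oplus M_0$ to $\ran Q$. By
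Lemma~\ref{lem:modes} its kernel has dimension $g_c+r_c$. A vector $w\in\ran Q$ is
orthogonal to its range if and only if $w\perp M_{\sy}\oplus M_0$, that is,
$w\in M_{\asy}$. So its cokernel has dimension $h$, and the rank-nullity theorem
gives
\begin{equation}
\label{eq:count}
g_c+r_c-h=n+m-q .
\end{equation}
By \eqref{eq:trS} this is \eqref{eq:index}.
\end{proof}

Comparing \eqref{eq:zero} with \eqref{eq:index} identifies the zero-mode term with
half the index.

\begin{cor}
One always has $2g_0-N=\Ind(D_{P,L})+r_c-r$. If $\Gamma$ is compact, or if
$\tau_{\max}<1$, then
\[
g_0-\frac N2=\frac12\Ind(D_{P,L}).
\]
\end{cor}

A second algebraic multiplicity, $\widetilde N=\dim\ker(\one-\mfS_0T(0))$, is also
considered in \cite{BES}, and is shown in Proposition~3.12 there to equal $N$ when
$\tau_{\max}<1$. In view of Lemma~\ref{lem:tau}, this is contained in the following
necessary and sufficient criterion.

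\begin{cor}
One has $N=\widetilde N$ if and only if every bounded generalised zero mode is
edge-wise constant.
\end{cor}

\begin{proof}
Since $\mfS_0=\one-2Q$ is a unitary involution, $\mfS_0T(0)w=w$ is equivalent to
$T(0)w=w-2Qw$, and comparing norms shows that this forces $P_0w=0$. For
$w=w_{\sy}+w_{\asy}$ the equation becomes $Qw_{\sy}=(\one-Q)w_{\asy}$. The two sides
are orthogonal, so it holds if and only if both vanish. Hence
$\widetilde N=g_c+h$. Now \eqref{eq:N} and \eqref{eq:count} give
\[
N-\widetilde N=(g_0-g_c)+\bigl((g_0+r)-(g_c+r_c)\bigr).
\]
By Definition~\ref{def:r} both terms are non-negative, and both vanish exactly when
all bounded generalised zero modes are edge-wise constant.
\end{proof}

\begin{thebibliography}{10}

\bibitem{FKW}
S.~A. Fulling, P.~Kuchment and J.~H. Wilson,
\emph{Index theorems for quantum graphs},
J. Phys. A \textbf{40} (2007), 14165--14180; arXiv:0708.3456.

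\bibitem{BE}
J.~Bolte and S.~Endres,
\emph{The trace formula for quantum graphs with general self adjoint boundary
conditions},
Ann. Henri Poincar\'e \textbf{10} (2009), 189--223; arXiv:0805.3111.

\bibitem{Post}
O.~Post,
\emph{First order approach and index theorems for discrete and metric graphs},
Ann. Henri Poincar\'e \textbf{10} (2009), 823--866; arXiv:0708.3707.

\bibitem{BES}
J.~Bolte, S.~Egger and F.~Steiner,
\emph{Zero modes of quantum graph Laplacians and an index theorem},
Ann. Henri Poincar\'e \textbf{16} (2015), 1155--1189; arXiv:1311.5485.

\bibitem{HK}
J.~M. Harrison and K.~Kirsten,
\emph{Zeta functions of quantum graphs},
J. Phys. A \textbf{44} (2011), 235301; arXiv:0911.2509.

\bibitem{Kurasov}
P.~Kurasov,
\emph{Spectral Geometry of Graphs},
Operator Theory: Advances and Applications \textbf{293}, Birkh\"auser, 2024.

\bibitem{GS}
I.~C. Gohberg and E.~I. Sigal,
\emph{An operator generalization of the logarithmic residue theorem and the theorem
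of Rouch\'e},
Math. USSR-Sb. \textbf{13} (1971), 603--625.

\bibitem{AW}
T.~Aktosun and R.~Weder,
\emph{High-energy analysis and Levinson's theorem for the selfadjoint matrix
Schr\"odinger operator on the half line},
J. Math. Phys. \textbf{54} (2013), 012108; arXiv:1206.2986.

\bibitem{KS}
V.~Kostrykin and R.~Schrader,
\emph{Kirchhoff's rule for quantum wires},
J. Phys. A \textbf{32} (1999), 595--630.

\bibitem{Kuchment}
P.~Kuchment,
\emph{Quantum graphs I. Some basic structures},
Waves Random Media \textbf{14} (2004), S107--S128.

\end{thebibliography}

\end{document}
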